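\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rank}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[Irreducibility of Quot schemes on nodal curves]{A short proof of the irreducibility of Quot schemes on nodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a rank $r$ vector bundle on an integral complex projective curve with at worst nodes, and let $0<k<r$.
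By a theorem of Rasul, the Quot scheme of rank $k$, degree $d$ quotients of $E$ is irreducible and generically smooth of the expected dimension when $d\gg0$.
We give a short proof, which covers the whole Quot scheme by one irreducible family.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $C$ is an integral projective curve over $\C$ whose singular points, if any, are ordinary nodes. Its arithmetic genus is $g$, and degrees of coherent sheaves are normalized by
$$\chi(F)=\deg F+(1-g)\rk F\,.$$
Given a vector bundle $E$ on $C$, we write $Q_{k,d}(E)$ for the Quot scheme parametrizing the quotients $E\to F$ with $\rk F=k$ and $\deg F=d$.

For $k=0$ and $E$ trivial, Rego \cite{Reg82} proved that this scheme is irreducible, in fact on any integral curve lying on a smooth surface.
For $k>0$, the first results concern smooth curves. Trivial bundles were treated in \cite{Str87} on $\P^1$, and in \cite{BDW96} in any genus for $d\gg0$. Popa and Roth \cite[Theorem 6.4]{PR03} then established irreducibility for every $E$ and $d\gg0$. Rasul \cite{Ras24} extended their theorem to nodal curves. The purpose of this article is to give a short proof of his result.

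\begin{theorem}[Theorem \ref{theorem main}]
Suppose that $E$ has rank $r$ and degree $e$, and that $0<k<r$. There is an integer $d_Q(E,k)$ such that, for every $d\geqslant d_Q(E,k)$, the scheme $Q_{k,d}(E)$ is irreducible, generically smooth, and of dimension $dr-ke+k(r-k)(1-g)$.
\end{theorem}

In \cite{Ras24} the number $n$ of nodes is assumed to satisfy $g>n>0$. We do not need this restriction, so smooth curves and rational nodal curves are covered as well.

For comparison, we first recall the proof in \cite{Ras24}, which builds on \cite[Section 6]{PR03}.
\begin{enumerate}[(1)]
\item The dimension of each component is bounded below by analysing torsion at the nodes. The loci of very unstable quotients and kernels are bounded above by passing to the normalization and using \cite[Theorem 4.1]{PR03}.
\item The stable locally free quotients are shown to form one component. Locally free quotients, and then torsion-free ones, are deformed into it.
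\item Quotients with torsion are stratified by the length of the torsion and treated by further estimates and deformations. This is done for $k>r/2$, and the other ranks are reduced to that case.
\end{enumerate}
Our proof treats all points of the Quot scheme at once. Put $s=r-k$.
\begin{enumerate}[(a)]
\item We find a bundle $M$ of rank $s$, independent of $d$, such that every rank $s$ subsheaf $S\subset E$ is isomorphic to the kernel of a surjection from $M$ onto a direct sum of $N$ sheaves of length one. Thus $S$ is described by $N$ points of $\P(M)$, where $N$ grows with $d$.
\item By Serre duality, a homomorphism $S\to E$ is described by one vector at each of these points, subject to $h$ linear equations. The number $h$ is independent of $d$.
\item The equations are linearly independent outside a locus of codimension at least $N-h+1$. When this number exceeds $h$, Krull's theorem forces the total space of solutions to be irreducible. An open subset of that space maps onto $Q_{k,d}(E)$.
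\end{enumerate}
The only results we quote are the textbook facts listed in section \ref{section prelim}. In particular, we use neither stability nor any earlier irreducibility theorem for Quot schemes or moduli of sheaves.

Each step has antecedents. The description of bundles on a smooth curve by points of $C\times\P^{s-1}$ goes back to Tyurin \cite{Tyu65}, and Rego \cite{Reg82} studied torsion-free sheaves on singular curves as subsheaves of finite colength in a fixed bundle.
The closest earlier method is that of Cheong, Choe and Hitching \cite{CCH18} for Lagrangian Quot schemes on smooth curves, which they note applies to ordinary Quot schemes too. They linearize the problem by lifting elementary transformations, and relate the liftings to linear relations among points of an extension space \cite[Sections 3.3 and 3.4]{CCH18}. Step (b) is a version of this. They work with a collection of auxiliary subbundles and with deformation arguments, whereas step (a) lets us reach every subsheaf from a single $M$.
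Step (c) is an elementary case of the principle that high convolution powers of a morphism have irreducible fibres, studied by Glazer and Hendel \cite{GH18,GH19}.

After the preliminaries in section \ref{section prelim}, we carry out step (a) in section \ref{section modifications} and steps (b) and (c) in section \ref{section relations}. The theorem is deduced in section \ref{section main}.

\section{Preliminaries}\label{section prelim}

Schemes are of finite type over $\C$, sheaves are coherent, and points are closed. For $y\in C$, we write $\m_y$ for the ideal of $y$ and $\kappa(y)$ for the skyscraper sheaf of length one at $y$. For a scheme $Y$, the projection $C\times Y\to Y$ is denoted by $p$, and a subscript $Y$ indicates pullback to $C\times Y$.

The dualizing sheaf $\omega$ of $C$ is a line bundle, and Serre duality gives $\Ext^i(A,\omega)\cong H^{1-i}(A)^\vee$ for any sheaf $A$ on $C$ \cite[Chapter III, Theorems 7.6 and 7.11]{Ha}. We also use the following standard facts.
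\begin{enumerate}
\item[(F1)] If $x$ is a node, a finitely generated torsion-free $\O_{C,x}$-module of rank $s$ is isomorphic to $\O_{C,x}^{\oplus s-a}\oplus\m_x^{\oplus a}$ for some $a$ \cite[Part 8, Proposition 2]{Ses82}.
\item[(F2)] (Serre) A globally generated bundle of rank $s$ on $C$ has $s-1$ sections which are linearly independent at every point \cite[Chapter II, Exercise 8.2]{Ha}.
\item[(F3)] (Bertini) A general member of a base point free linear system on $C$ avoids the nodes and is reduced. This is \cite[Chapter III, Corollary 10.9]{Ha}, applied on the normalization.
\item[(F4)] If a map of $Y$-flat sheaves on $C\times Y$ is injective on every fibre of $p$, then its cokernel is $Y$-flat \cite[Theorem 22.5]{Mat}.
\item[(F5)] If $[E\to F]\in Q_{k,d}(E)$ has kernel $S$ and $\Ext^1(S,F)=0$, then $Q_{k,d}(E)$ is smooth at this point, of dimension $\dim\Hom(S,F)$ \cite[Proposition 2.2.8]{HL}.
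\end{enumerate}

Serre duality extends to families in the following well-known way. We identify $R^1p_*\omega_Y$ with $\O_Y$ using the trace $H^1(\omega)\cong\C$.

\begin{lemma}\label{lemma duality}
For any sheaf $\mc A$ on $C\times Y$, the functor $R^1p_*$ induces a bijection
$$\Hom(\mc A,\omega_Y)\longrightarrow\Hom(R^1p_*\mc A,\O_Y)\,.$$
\end{lemma}
\begin{proof}
Both sides are global sections of sheaves on $Y$, so we may take $Y$ affine. If $\mc A$ is pulled back from $C$, the map is Serre duality tensored with $\O(Y)$. In general, $\mc A$ is the cokernel of a map between two such pullbacks. Since $R^1p_*$ is right exact, both sides turn cokernels into kernels, and the lemma follows.
\end{proof}

\section{Subsheaves of $E$ as modifications of a fixed bundle}\label{section modifications}

From now on, $E$ is a vector bundle of rank $r$ and degree $e$, and $0<k<r$. Put $s:=r-k$ and $K:=E^\vee\otimes\omega$. Fix an effective Cartier divisor $D$ whose support contains the nodes. Then fix a line bundle $L$ so ample that
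\begin{equation}\label{equation choice of L}
\begin{gathered}
E^\vee\otimes L(-D)\text{ is globally generated,}\\
H^1(E^\vee\otimes L(-D))=0\,,\qquad H^1(L\otimes K)=0\,.
\end{gathered}
\end{equation}
Define $M:=L^{\oplus s}$.

\begin{proposition}\label{proposition embedding}
Every subsheaf $S\subset E$ of rank $s$ fits into an exact sequence
$$0\to S\to M\to\bigoplus_{j=1}^N\kappa(y_j)\to0\,,\qquad N=\deg M-\deg S\,,$$
where the points $y_j\in C$ need not be distinct or smooth.
\end{proposition}
\begin{proof}
By (F1), at each node $x$ we have $S_x\cong\O_{C,x}^{\oplus s-a}\oplus\m_x^{\oplus a}\subset\O_{C,x}^{\oplus s}$. Enlarging these stalks to $\O_{C,x}^{\oplus s}$ gives a vector bundle $V\supset S$ such that $V/S$ is a direct sum of sheaves $\kappa(x)$ supported at nodes. In particular $V(-D)\subset S\subset E$. Dualizing and twisting, we obtain a generically surjective map
$$A:=E^\vee\otimes L(-D)\longrightarrow V^\vee\otimes L=:A'\,.$$
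For every $y\in C$, we have $H^1(A\otimes\m_y)=0$ by \eqref{equation choice of L}. A generically surjective map of sheaves on a curve is surjective on $H^1$. Hence $H^1(A'\otimes\m_y)=0$ for every $y$, and $A'$ is globally generated.

By (F2), there are everywhere independent sections $\sigma_1,\dots,\sigma_{s-1}$ of $A'$. As $\sigma$ ranges over $H^0(A')$, the sections $\sigma_1\wedge\dots\wedge\sigma_{s-1}\wedge\sigma$ of $\det A'$ have no common zero. By (F3), we can choose $\sigma_s$ so that $\sigma_1\wedge\dots\wedge\sigma_s$ has only simple zeros, none of them at a node. This section is the determinant of
$$(\sigma_1,\dots,\sigma_s):V\longrightarrow L^{\oplus s}=M\,.$$
So this map is injective, and $M/V$ has length one at each zero of the determinant and vanishes elsewhere.

The quotient $M/S$ agrees with $V/S$ at the nodes and with $M/V$ at all other points. It is therefore a direct sum of sheaves of length one, and their number is $\chi(M)-\chi(S)=\deg M-\deg S$.
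\end{proof}

\section{A space of linear relations}\label{section relations}

Let $\pi:P=\P(M)\to C$ be the bundle of one-dimensional quotients of $M$. It is isomorphic to $C\times\P^{s-1}$, hence integral. Define
\begin{gather*}
G:=\O_P(1)\otimes\pi^*K\,,\\
H:=H^0(P,G)=H^0(C,M\otimes K)\,,\qquad h:=\dim H\,.
\end{gather*}
Fix $N\geqslant0$. On $P^N$ we have the vector bundle $G_N:=\bigoplus_{j=1}^N\pr_j^*G$ and the evaluation map $\ev:H\otimes\O_{P^N}\to G_N$. Its fibre at $t=(z_1,\dots,z_N)$ is
$$\ev_t:H\longrightarrow\bigoplus_{j=1}^NG|_{z_j}\,,\qquad \xi\longmapsto(\xi(z_1),\dots,\xi(z_N))\,.$$
Let $W$ be the total space of the dual bundle, whose points are the pairs $(t,\lambda)$ with $t\in P^N$ and $\lambda$ a linear form on $G_N|_t$. Consider the closed subsets
\begin{align*}
X&:=\{(t,\lambda)\in W:\lambda\circ\ev_t=0\}\,,\\
B&:=\{t\in P^N:\ev_t\text{ is not injective}\}\,,
\end{align*}
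with their reduced structures.

\begin{lemma}\label{lemma X irreducible}
If $N\geqslant2h$, then $B\neq P^N$ and $X$ is irreducible.
\end{lemma}
\begin{proof}
The zero locus $Z(\xi)\subset P$ of a nonzero $\xi\in H$ has dimension at most $\dim P-1$. The set $B$ is the union of the sets $Z(\xi)^N$, as $[\xi]$ runs through a projective space of dimension $h-1$. Therefore
$$\dim B\leqslant N(\dim P-1)+h-1<\dim P^N-h\,.$$
So the part of $W$ lying over $B$ has codimension greater than $h$ in $W$.

On the other hand, $X$ is cut out by $h$ equations in the irreducible variety $W$. By Krull's theorem, each component of $X$ has codimension at most $h$. Thus no component of $X$ lies over $B$, and the part of $X$ over $P^N\setminus B$ is dense in $X$. That part is the total space of the vector bundle $(\coker\ev)^\vee$ on $P^N\setminus B$, which is irreducible.
\end{proof}

We now interpret the points of $X$ as homomorphisms to $E$. Let $\gamma_j:P^N\to C\times P^N$ be the section $t\mapsto(\pi(z_j),t)$ of $p$. The tautological quotient $\pi^*M\to\O_P(1)$ gives a map of $P^N$-flat sheaves
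$$M_{P^N}\longrightarrow\mc T:=\bigoplus_{j=1}^N\gamma_{j*}\,\pr_j^*\O_P(1)\,.$$
Over a point $t$, this is the map $M\to\bigoplus_j\kappa(\pi(z_j))$ whose components are the quotients $z_j$. Let $T\subset P^N$ be the open set over which it is surjective. On $C\times T$ we get an exact sequence
\begin{equation}\label{equation universal modification}
0\to\mc S\to M_T\to\mc T\to0\,.
\end{equation}
Since $\mc T$ is flat over $T$, so is $\mc S$, and the sequence stays exact after any base change. In particular, each $\mc S_t$ is a subsheaf of $M$, torsion-free of rank $s$. Let $X'\subset X$ be the preimage of $T$.

\begin{lemma}\label{lemma family}
\begin{enumerate}[(i)]
\item For $t\in T$, we have $H^0(\mc S_t\otimes K)=\ker(\ev_t)$.
\item There is a map $\Phi:\mc S_{X'}\to E_{X'}$ on $C\times X'$ such that, for each $t\in T$, every homomorphism $\mc S_t\to E$ is the restriction $\Phi_{(t,\lambda)}$ of $\Phi$ over some point $(t,\lambda)\in X'$.
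\end{enumerate}
\end{lemma}
\begin{proof}
Let $f:Y\to T$ be any morphism. Pull back \eqref{equation universal modification} to $C\times Y$, tensor with the vector bundle $K_Y$, and push forward to $Y$. We have $p_*(\mc T_Y\otimes K_Y)=f^*G_N$ by construction, and $H^1(M\otimes K)=0$ by \eqref{equation choice of L}. So we obtain an exact sequence
$$0\to p_*(\mc S_Y\otimes K_Y)\to H\otimes\O_Y\xrightarrow{f^*\ev}f^*G_N\xrightarrow{\ \partial\ }R^1p_*(\mc S_Y\otimes K_Y)\to0\,.$$
Taking $Y$ to be a point gives (i).

As $K=E^\vee\otimes\omega$, we have $\Hom(\mc S_Y,E_Y)=\Hom(\mc S_Y\otimes K_Y,\omega_Y)$. By Lemma \ref{lemma duality} and the sequence above, the rule $\varphi\mapsto R^1p_*(\varphi)\circ\partial$ is a bijection
\begin{equation}\label{equation bijection}
\Hom(\mc S_Y,E_Y)\xrightarrow{\ \sim\ }\{\lambda\in\Hom(f^*G_N,\O_Y):\lambda\circ f^*\ev=0\}\,.
\end{equation}
This rule commutes with pullback in $Y$. Take $Y=X'$, and let $\Phi$ correspond to the tautological linear form. Then $\Phi_{(t,\lambda)}$ is the homomorphism which corresponds to $\lambda$ under \eqref{equation bijection} for $Y=\{t\}$. This proves (ii).
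\end{proof}

\section{Irreducibility in large degree}\label{section main}

\begin{theorem}\label{theorem main}
Let $C$ be an integral projective curve over $\C$, of arithmetic genus $g$, with at worst nodes. Suppose that $E$ is a vector bundle on $C$ of rank $r$ and degree $e$, and that $0<k<r$. There is an integer $d_Q(E,k)$ such that, for every $d\geqslant d_Q(E,k)$, the scheme $Q_{k,d}(E)$ is irreducible, generically smooth, and of dimension $dr-ke+k(r-k)(1-g)$.
\end{theorem}
\begin{proof}
Choose any subsheaf $S_0\subset E$ of rank $s$, let $d_0:=\deg(E/S_0)$, and set
$$d_Q(E,k):=\max\{d_0,\ 2h+e-\deg M\}\,.$$
Let $d\geqslant d_Q(E,k)$. A subsheaf of colength $d-d_0$ in $S_0$ gives a point of $Q_{k,d}(E)$, so this scheme is non-empty. We apply section \ref{section relations} with
$$N:=\deg M+d-e\geqslant2h\,.$$

Let $U\subset X'$ be the set of points $u=(t,\lambda)$ for which $\Phi_u:\mc S_t\to E$ is injective. As $\mc S_t$ is torsion-free of rank $s$, injectivity holds if and only if $\coker\Phi_u$ has a fibre of dimension at most $k$ at some point of $C$. By semicontinuity, $U$ is the projection of an open subset of $C\times X'$, and so it is open. By (F4), $\coker\Phi$ is flat over $U$. For $u\in U$, the sheaf $\coker\Phi_u$ has rank $k$ and degree $e-(\deg M-N)=d$. Hence we get a morphism
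$$\psi:U\longrightarrow Q_{k,d}(E)\,,\qquad u\longmapsto[E\to\coker\Phi_u]\,.$$

Take any point $[E\to F]$ of $Q_{k,d}(E)$. Its kernel $S$ has rank $s$ and degree $e-d$, so Proposition \ref{proposition embedding} gives $t\in T$ with $\mc S_t\cong S$. By Lemma \ref{lemma family}(ii), the inclusion $\mc S_t\cong S\subset E$ equals $\Phi_u$ for some $u\in X'$. Then $u\in U$ and $\psi(u)=[E\to F]$. Thus $\psi$ is surjective. The set $U$ is non-empty and open in $X$, so it is irreducible by Lemma \ref{lemma X irreducible}. Therefore $Q_{k,d}(E)$ is irreducible.

It remains to find one smooth point at which the dimension is as stated. The projection $X\to P^N$ is surjective, as we may take $\lambda=0$, and $U$ is dense in $X$. So there is a point $u=(t,\lambda)\in U$ such that $t\notin B$ and no $\pi(z_j)$ is a node. Put $S:=\mc S_t$ and $F:=\coker\Phi_u$. The sheaf $S$ is torsion-free and agrees with $M$ near the nodes, so it is locally free. Serre duality and Lemma \ref{lemma family}(i) give
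$$H^1(S^\vee\otimes E)\cong H^0(S\otimes K)^\vee=0\,.$$
Since $S^\vee\otimes F$ is a quotient of $S^\vee\otimes E$, it follows that $\Ext^1(S,F)=H^1(S^\vee\otimes F)=0$. By (F5) and Riemann--Roch, $Q_{k,d}(E)$ is smooth at $\psi(u)$ of dimension
\begin{align*}
\chi(S^\vee\otimes F)&=\chi(S^\vee\otimes E)-\chi(S^\vee\otimes S)\\
&=se+r(d-e)+rs(1-g)-s^2(1-g)\\
&=dr-ke+k(r-k)(1-g)\,.\qedhere
\end{align*}
\end{proof}

We close with two comments on the proof. First, the constant $d_Q(E,k)$ is explicit once $S_0$ and $L$ are chosen: we have $\deg M=s\deg L$, and Riemann--Roch gives $h=s\bigl(r(\deg L+g-1)-e\bigr)$. Second, the hypothesis that the singularities are nodes entered only through (F1) and the invertibility of $\omega$.

\end{document}
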